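\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\nnar}{n_{\mathrm{nar}}}

\title{The Numerical Index of Narrow Operators on Real $L_p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'in, Mer\'i and Popov asked whether the numerical index of an atomless
\(L_p\)-space is unchanged when only narrow operators are allowed. We determine
the restricted index for real scalars and every \(1<p<\infty\):
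\[
\nnar(L_p(\mu))=M_p:=\max_{0\le t\le1}\frac{|t-t^{p-1}|}{1+t^p}.
\]
Compact operators give the same value. Together with Colbrook's inequality
\(n(\ell_p^3)<M_p\), this answers the question in the negative for every
\(p\ne2\). The formula follows from the sharp estimate \(v(T)\ge M_p\|T\|\),
which we prove for all operators with zero diagonal on any real \(L_p(\mu)\).
\end{abstract}

\section{Introduction}

The numerical index measures how much of the norm of an operator can be seen in
its numerical range. All spaces in this paper are real. If \(T\) belongs to the
algebra \(\mathcal L(X)\) of bounded operators on a Banach space \(X\), its
numerical radius is
\[
v(T):=\sup\bigl\{|x^*(Tx)|:\ \|x\|=\|x^*\|=x^*(x)=1\bigr\},
\]
and the numerical index of \(X\) is
\[
n(X):=\inf\bigl\{v(T):\ T\in\mathcal L(X),\ \|T\|=1\bigr\}.
\]
We write \(n_K(X)\) for the same infimum taken over compact operators.

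Let \(1<p<\infty\) and let \(\mu\) be an atomless measure. An operator \(T\) on
\(L_p(\mu)\) is \emph{narrow} if, for every set \(A\) of finite positive measure
and every \(\varepsilon>0\), there is a function \(r\) with
\[
r^2=\chi_A,\qquad \int r\,d\mu=0,\qquad \norm{Tr}<\varepsilon.
\]
This class was introduced by Plichko and Popov \cite{PP}, and it contains the
compact operators; see also \cite{PR}. Restricting the infimum above to narrow
operators defines \(\nnar(L_p(\mu))\). Mart\'in, Mer\'i and Popov estimated this
constant and asked whether it equals \(n(L_p(\mu))\)
\cite[Problem~5.3]{MMP2}. We compute it and answer their question. The value is
the numerical radius of a rotation on \(\ell_p^2\), namely
\[
M_p:=\max_{0\le t\le1}\frac{|t-t^{p-1}|}{1+t^p}=v(J),
\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]

\begin{theorem}\label{thm:main}
Let \(1<p<\infty\) and let \(\mu\) be a nonzero atomless \(\sigma\)-finite
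measure. Then
\[
\nnar(L_p(\mu))=n_K(L_p(\mu))=M_p,
\]
and both infima are attained by an operator of rank two. If \(p\ne2\), then
\[
n(L_p(\mu))<\nnar(L_p(\mu)).
\]
\end{theorem}

The lower bound holds for a larger class of operators and for every measure. We
say that \(T\in\mathcal L(L_p(\mu))\) has \emph{zero diagonal} if, for every set
\(A\) of finite measure and every \(\varepsilon>0\), there is a finite measurable
partition \(A=A_1\cup\dots\cup A_k\) such that
\begin{equation}\label{eq:zero-diagonal}
\sum_{i=1}^k\abs{\int_{A_i}T\chi_{A_i}\,d\mu}<\varepsilon.
\end{equation}
On \(\ell_p^m\) and \(\ell_p\), this says that the diagonal entries of the matrix
of \(T\) vanish. Narrow operators have zero diagonal (Lemma~\ref{lem:narrow}).
So do skew-symmetric operators, such as the Hilbert transform, since for them
every integral in \eqref{eq:zero-diagonal} is zero.

\begin{theorem}\label{thm:zero}
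Let \(1<p<\infty\) and let \(\mu\) be any positive measure. If
\(T\in\mathcal L(L_p(\mu))\) has zero diagonal, then
\[
v(T)\ge M_p\norm{T}.
\]
When \(\dim L_p(\mu)\ge2\), equality holds for some operator of rank two with
zero diagonal.
\end{theorem}

Our results do not give the value of \(n(L_p(\mu))\) itself, and they leave the
complex version of \cite[Problem~5.3]{MMP2} open.

\subsection*{Related work}

The problem of finding \(n(L_p(\mu))\) goes back to Duncan, McGregor, Pryce and
White \cite{DMPW}; the survey \cite{KMP} describes its early history. All
infinite-dimensional \(L_p\)-spaces share the same index, which equals
\(\inf_m n(\ell_p^m)\) \cite{EK,MMPR}. Mart\'in, Mer\'i and Popov proved that
\(n(L_p(\mu))\ge M_p/(12e)\) \cite{MMP1}, and conjectured that
\(n(L_p(\mu))=M_p\) \cite[Problem~5.1]{MMP2}. For narrow operators they obtained
\[
\nnar(L_p(\mu))\ge\max_{t>0}\frac{\kappa_p t^{p-1}-t}{1+t^p},
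\qquad
\kappa_p=p^{-1/p}q^{-1/q},
\]
where \(q=p/(p-1)\) \cite{MMP2}. Theorem~\ref{thm:main} replaces \(\kappa_p\) by
\(1\) in this bound and shows that the resulting estimate is an equality.

In dimension two, the conjectured formula \(n(\ell_p^2)=M_p\) was proved for
some ranges of \(p\) by Mer\'i and Quero \cite{MQ1,MQ2} and by Monika and Zheng
\cite{MZ}, and for all \(p\) by Chiclana \cite{Chiclana}. It fails in dimension
three. As reported by Perelmuter \cite{Perelmuter}, who disproved the
corresponding complex conjecture, a recent manuscript of Colbrook shows that
\[
n(\ell_p^3)<M_p\qquad(1<p<\infty,\ p\ne2).
\]
Theorem~\ref{thm:zero} shows that every counterexample needs a nonzero diagonal,
and Theorem~\ref{thm:main} shows that the conjectured value is correct for
narrow and compact operators on atomless spaces. The last assertion of
Theorem~\ref{thm:main} uses Colbrook's inequality. We have not seen his
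manuscript, so we include a proof of that inequality, with no claim of novelty.

Our starting point is the idea behind \cite[Lemma~3.1]{Chiclana}, which also
appears in \cite{MQ2}: test an operator at the point where \(J\) attains its
numerical radius, so that nothing is lost in the extremal case. In higher
dimensions there is no distinguished pair of coordinates to which this test
could be applied. We apply it instead to the values of \(x\) and \(Tx\) in each
coordinate, where \(x\) is a norming vector, and we randomize one of the two
values to put them in the extremal ratio. This produces one test vector adapted
to \(T\) and another adapted to \(T^*\), and their errors cancel. The use of
narrowness to split sets almost evenly is standard \cite{PP,PR}, and it was
applied to numerical radii in \cite{MMP2}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:estimates} states five
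lemmas, from which both theorems are deduced in Section~\ref{sec:proofs}. The
lemmas are proved in Sections~\ref{sec:random}--\ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(1<p<\infty\) and \(q=p/(p-1)\). For a real number \(u\), put
\[
u^\#:=|u|^{p-1}\operatorname{sign}u.
\]
We apply this operation pointwise to vectors, functions and random variables.
The pairing between \(L_q(\mu)\) and \(L_p(\mu)\) is written
\(\langle\cdot,\cdot\rangle\). If \(\norm{x}=1\), then \(x^\#\) is the only
element of the unit ball of \(L_q(\mu)\) that takes the value \(1\) at \(x\).
Hence \(v(T)\) is the least constant such that
\begin{equation}\label{eq:radius}
\abs{\langle x^\#,Tx\rangle}\le v(T)\norm{x}^p
\qquad\text{for all }x\in L_p(\mu).
\end{equation}

By homogeneity and the definition of \(M_p\),
\begin{equation}\label{eq:J}
\abs{u^\#w-uw^\#}\le M_p\bigl(|u|^p+|w|^p\bigr)
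\qquad(u,w\in\R).
\end{equation}
Let \(t_0\in(0,1]\) be a point where the maximum defining \(M_p\) is attained.
Set \(\tau=t_0\) if \(p\ge2\), and \(\tau=1/t_0\) if \(p<2\). In both cases,
\[
\tau-\tau^{p-1}=M_p(1+\tau^p).
\]
Substituting \(w=\tau u\), and then \(u=-\tau w\), we find that
\begin{equation}\label{eq:extremal}
u^\#w-uw^\#=M_p\bigl(|u|^p+|w|^p\bigr)
\qquad\text{whenever }w\in\{\tau u,\,-u/\tau\}.
\end{equation}

We pass from operators to matrices as follows. Given disjoint sets
\(A_1,\dots,A_m\) of finite positive measure, let
\begin{equation}\label{eq:basis}
e_i:=\mu(A_i)^{-1/p}\chi_{A_i},
\qquad\text{so that}\qquad
e_i^\#=\mu(A_i)^{-1/q}\chi_{A_i}.
\end{equation}
These families span isometric copies of \(\ell_p^m\) and \(\ell_q^m\), and
\((\sum\xi_ie_i)^\#=\sum\xi_i^\#e_i^\#\). The \emph{compression} of \(T\) to
\(A_1,\dots,A_m\) is the operator \(S\) on \(\ell_p^m\) with entries
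\(s_{ij}=\langle e_i^\#,Te_j\rangle\). It satisfies
\begin{equation}\label{eq:compression}
v(S)\le v(T),
\qquad
s_{ii}=\frac1{\mu(A_i)}\int_{A_i}T\chi_{A_i}\,d\mu,
\qquad
\abs{\langle\varphi,Tx\rangle}\le\norm{S}\norm{\varphi}_q\norm{x}_p,
\end{equation}
where \(x\) and \(\varphi\) are arbitrary linear combinations of the functions
\(\chi_{A_i}\).

\section{The main estimates}\label{sec:estimates}

Two real numbers are rarely in one of the ratios required by
\eqref{eq:extremal}. However, one of them can always be kept fixed while the
other is replaced by a random variable whose values are in those ratios to it.
This leads to the following identity.

\begin{lemma}\label{lem:scalar}
For all \(x,y\in\R\) there are random variables \(U\) and \(V\), each taking at
most two values, such that
\[
\E U=x,\qquad \E V^\#=y^\#,
\]
and
\begin{equation}\label{eq:identity}
y\,\E U^\#+x^\#\,\E V
=M_p\bigl(\E|U|^p+\E|V|^p\bigr)+\bigl(x^\#y+xy^\#\bigr).
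\end{equation}
\end{lemma}

We apply Lemma~\ref{lem:scalar} in each coordinate, with \(x\) a norming vector
of a matrix and \(y\) its image. If the diagonal of the matrix vanishes, the two
terms on the left of \eqref{eq:identity} add up to averages of the form in
\eqref{eq:radius}. The last term on the right is odd in \(y\), so its sum can be
made nonnegative by changing the sign of the matrix. This gives our main
estimate.

\begin{lemma}\label{lem:matrix}
Let \(S=(s_{ij})\) be an operator on \(\ell_p^m\) with \(s_{ii}=0\) for every
\(i\). Then
\[
v(S)\ge M_p\norm{S}.
\]
\end{lemma}

The inequality in Theorem~\ref{thm:zero} follows from Lemma~\ref{lem:matrix} by
compression. The next lemma makes it available for narrow operators.

\begin{lemma}\label{lem:narrow}
If \(\mu\) is atomless, then every narrow operator on \(L_p(\mu)\) has zero
diagonal.
\end{lemma}

For the upper bounds, we need to turn matrices into operators on \(L_p(\mu)\).
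The off-diagonal entries will act by averaging, and the diagonal entries by
multiplication.

\begin{lemma}\label{lem:lift}
Let \(S=(s_{ij})\) be an operator on \(\ell_p^m\), and let \(A_1,\dots,A_m\) be
disjoint sets of finite positive measure. With \(e_i\) as in \eqref{eq:basis},
define
\[
\widetilde Sx:=\sum_i s_{ii}\chi_{A_i}x+\sum_{i\ne j}s_{ij}\langle e_j^\#,x\rangle e_i
\qquad(x\in L_p(\mu)).
\]
Then \(\|\widetilde S\|\ge\norm{S}\) and \(v(\widetilde S)\le v(S)\). If all
\(s_{ii}\) vanish, then \(\widetilde S\) has zero diagonal and the same rank as
\(S\).
\end{lemma}

The last ingredient is Colbrook's inequality.

\begin{lemma}[Colbrook; see \cite{Perelmuter}]\label{lem:three}
If \(p\ne2\), there is an operator \(S\) on \(\ell_p^3\) with
\(v(S)<M_p\norm{S}\).
\end{lemma}

Applying Lemma~\ref{lem:lift} to this matrix and three singletons gives
\(n_K(\ell_p)<M_p\) for \(p\ne2\). Thus the formula for \(n_K\) in
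Theorem~\ref{thm:main} does not extend to all measures.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:zero}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let \(T\) have zero diagonal, and fix simple functions \(x\in L_p(\mu)\) and
\(\varphi\in L_q(\mu)\) of norm one. By density, it is enough to prove that
\begin{equation}\label{eq:goal}
M_p\abs{\langle\varphi,Tx\rangle}\le v(T).
\end{equation}
Let \(B\) be the union of the supports of \(x\) and \(\varphi\), and let
\(0<\varepsilon<\mu(B)\). Divide \(B\) into finitely many sets on which both
functions are constant, and apply \eqref{eq:zero-diagonal} to each of them.
After discarding null sets, we obtain a partition of \(B\) into sets
\(A_1,\dots,A_k\) of positive measure, on each of which \(x\) and \(\varphi\)
are constant, such that
\[
\sum_{i=1}^k\abs{\int_{A_i}T\chi_{A_i}\,d\mu}<\varepsilon^2.
\]
Call \(A_i\) \emph{good} if
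\(|\int_{A_i}T\chi_{A_i}\,d\mu|\le\varepsilon\mu(A_i)\), and let \(G\) be the
union of the good sets. Then \(\mu(B\setminus G)<\varepsilon\). In particular,
there is at least one good set.

Let \(S\) be the compression of \(T\) to the good sets, and let \(D\) be the
diagonal part of \(S\). By \eqref{eq:compression}, we have
\(v(D)\le\norm{D}\le\varepsilon\). Since \(M_p\le1\), Lemma~\ref{lem:matrix}
applied to \(S-D\) gives
\[
M_p\norm{S}
\le M_p\norm{S-D}+\varepsilon
\le v(S-D)+\varepsilon
\le v(T)+2\varepsilon.
\]
The last inequality in \eqref{eq:compression} now yields
\[
M_p\abs{\langle\varphi\chi_G,T(x\chi_G)\rangle}\le v(T)+2\varepsilon.
\]
The functions \(x\) and \(\varphi\) are bounded and
\(\mu(B\setminus G)<\varepsilon\). Hence \(x\chi_G\to x\) in \(L_p(\mu)\) and
\(\varphi\chi_G\to\varphi\) in \(L_q(\mu)\) as \(\varepsilon\to0\). This proves
\eqref{eq:goal}.

If \(\dim L_p(\mu)\ge2\), there are two disjoint sets of finite positive
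measure. By Lemma~\ref{lem:lift}, the corresponding operator \(\widetilde J\)
has rank two and zero diagonal, and
\[
v(\widetilde J)\le v(J)=M_p\le M_p\|\widetilde J\|.
\]
The first part of the proof gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:narrow} and Theorem~\ref{thm:zero} show that
\(\nnar(L_p(\mu))\ge M_p\). Every compact operator is narrow. Indeed, each set
of finite positive measure supports a Rademacher sequence, which is weakly null
in \(L_p(\mu)\), and a compact operator maps it to a norm null sequence.
Therefore
\[
M_p\le\nnar(L_p(\mu))\le n_K(L_p(\mu))
\le\frac{v(\widetilde J)}{\|\widetilde J\|}=M_p,
\]
where \(\widetilde J\) is the rank-two operator from the previous proof.

Suppose now that \(p\ne2\), and take \(S\) from Lemma~\ref{lem:three}. Applying
Lemma~\ref{lem:lift} with any three disjoint sets of finite positive measure, we
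get
\[
n(L_p(\mu))\le\frac{v(\widetilde S)}{\|\widetilde S\|}
\le\frac{v(S)}{\norm{S}}<M_p=\nnar(L_p(\mu)).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:scalar} and Lemma \ref{lem:matrix}}\label{sec:random}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Observe that
\[
(y-\tau x)(y+x/\tau)=-(x-y/\tau)(x+\tau y).
\]
One of the two products is therefore nonpositive. Thus either \(y\) lies between
\(\tau x\) and \(-x/\tau\), or \(x\) lies between \(y/\tau\) and \(-\tau y\),
with endpoints allowed.

In the first case, let \(U=x\) be constant. Since \(u\mapsto u^\#\) is
increasing, \(y^\#\) is a convex combination of \((\tau x)^\#\) and
\((-x/\tau)^\#\). We may therefore choose \(V\) with values in
\(\{\tau x,-x/\tau\}\) so that \(\E V^\#=y^\#\). By \eqref{eq:extremal},
\[
x^\#V-xV^\#=M_p\bigl(|x|^p+|V|^p\bigr).
\]
Taking expectations, we obtain
\[
x^\#\,\E V=M_p\bigl(\E|U|^p+\E|V|^p\bigr)+xy^\#.
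\]
Adding the equality \(y\,\E U^\#=x^\#y\) gives \eqref{eq:identity}.

In the second case, let \(V=y\) be constant, and choose \(U\) with values in
\(\{y/\tau,-\tau y\}\) so that \(\E U=x\). Then \(y\in\{\tau U,-U/\tau\}\) at
every point, and \eqref{eq:extremal} gives
\[
U^\#y-Uy^\#=M_p\bigl(|U|^p+|y|^p\bigr).
\]
Hence
\[
y\,\E U^\#=M_p\bigl(\E|U|^p+\E|V|^p\bigr)+xy^\#.
\]
Adding the equality \(x^\#\,\E V=x^\#y\) gives \eqref{eq:identity} again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
We may assume that \(\norm{S}=1\). Choose a unit vector \(x\) such that
\(y:=Sx\) has norm one. The functional \(S^*y^\#\) has norm at most one and
takes the value \(1\) at \(x\), so it equals \(x^\#\). Thus
\begin{equation}\label{eq:norming}
Sx=y,\qquad S^*y^\#=x^\#.
\end{equation}
Replacing \((S,y)\) by \((-S,-y)\) preserves \eqref{eq:norming}, the norm and the
numerical radius. We may therefore also assume that
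\begin{equation}\label{eq:sign}
\sum_{i=1}^m\bigl(x_i^\#y_i+x_iy_i^\#\bigr)\ge0.
\end{equation}

For each \(i\), let \(U_i\) and \(V_i\) be given by Lemma~\ref{lem:scalar} for
the pair \((x_i,y_i)\). We realize them on a product probability space, so that
each of the random vectors
\[
U=(U_1,\dots,U_m),\qquad V=(V_1,\dots,V_m)
\]
has independent coordinates. Note that \(\E U=x\) and \(\E V^\#=y^\#\). Since
the diagonal of \(S\) vanishes, independence and \eqref{eq:norming} give
\[
\E\langle U^\#,SU\rangle
=\sum_{i\ne j}s_{ij}\,\E U_i^\#\,\E U_j
=\langle\E U^\#,Sx\rangle
=\sum_{i=1}^m y_i\,\E U_i^\#
\]
and
\[
\E\langle V^\#,SV\rangle
=\sum_{i\ne j}s_{ij}\,\E V_i^\#\,\E V_j
=\langle S^*y^\#,\E V\rangle
=\sum_{i=1}^m x_i^\#\,\E V_i.
\]
We add these equalities and use \eqref{eq:identity} in every coordinate. In view
of \eqref{eq:sign}, the result is
\[
\E\langle U^\#,SU\rangle+\E\langle V^\#,SV\rangle
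\ge M_p\bigl(\E\norm{U}^p+\E\norm{V}^p\bigr).
\]
By \eqref{eq:radius}, the left-hand side is at most
\(v(S)(\E\norm{U}^p+\E\norm{V}^p)\). Finally, Jensen's inequality gives
\(\E\norm{U}^p\ge\norm{x}^p=1\). We may thus divide by
\(\E\norm{U}^p+\E\norm{V}^p\), and we conclude that \(v(S)\ge M_p\).
\end{proof}

\section{Proof of Lemma \ref{lem:narrow} and Lemma \ref{lem:lift}}\label{sec:transfer}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Let \(T\) be narrow, let \(0<\mu(A)<\infty\), and let \(\delta>0\). We claim
that, for every \(k\ge0\), there is a partition of \(A\) into \(2^k\) sets
\(A_i\) of positive measure with
\begin{equation}\label{eq:splitting}
\norm{T\chi_{A_i}-2^{-k}T\chi_A}<\delta
\qquad(1\le i\le2^k).
\end{equation}
For \(k=0\), take \(A_1=A\). Given such a partition for some \(k\), choose
functions \(r_i\) of mean zero with \(r_i^2=\chi_{A_i}\) and
\(\norm{Tr_i}<\delta\). The sets \(A_i^\pm=\{r_i=\pm1\}\) have positive measure,
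and \(\chi_{A_i^\pm}=(\chi_{A_i}\pm r_i)/2\). Therefore
\[
\norm{T\chi_{A_i^\pm}-2^{-k-1}T\chi_A}
\le\frac12\norm{T\chi_{A_i}-2^{-k}T\chi_A}+\frac12\norm{Tr_i}<\delta,
\]
and the claim follows by induction.

By \eqref{eq:splitting} and H\"older's inequality,
\[
\sum_{i=1}^{2^k}\abs{\int_{A_i}T\chi_{A_i}\,d\mu}
\le2^{-k}\int_A\abs{T\chi_A}\,d\mu+2^k\delta\,\mu(A)^{1/q}.
\]
The right-hand side is as small as we wish if we first take \(k\) large and then
take \(\delta\) small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
For \(\xi\in\ell_p^m\), we have
\(\widetilde S(\sum_j\xi_je_j)=\sum_i(S\xi)_ie_i\). Hence
\(\|\widetilde S\|\ge\norm{S}\).

Fix \(x\in L_p(\mu)\). Equip each \(A_i\) with the probability measure
\(\mu/\mu(A_i)\), and define independent random variables on
\(A_1\times\dots\times A_m\) by
\[
W_i(\omega_1,\dots,\omega_m):=\mu(A_i)^{1/p}x(\omega_i).
\]
They satisfy
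\[
\E W_i=\langle e_i^\#,x\rangle,
\qquad
\E W_i^\#=\langle x^\#,e_i\rangle,
\qquad
\E|W_i|^p=\int_{A_i}|x|^p\,d\mu.
\]
Writing \(W=(W_1,\dots,W_m)\), we get
\[
\langle x^\#,\widetilde Sx\rangle
=\sum_i s_{ii}\,\E|W_i|^p+\sum_{i\ne j}s_{ij}\,\E W_i^\#\,\E W_j
=\E\langle W^\#,SW\rangle.
\]
By \eqref{eq:radius}, the absolute value of this quantity is at most
\(v(S)\,\E\norm{W}^p\le v(S)\norm{x}^p\). Thus \(v(\widetilde S)\le v(S)\).

Suppose finally that all \(s_{ii}\) vanish. Then
\(\widetilde Sx=\sum_{i,j}s_{ij}\langle e_j^\#,x\rangle e_i\), so \(\widetilde S\)
has the same rank as \(S\). If a set \(B\) of finite measure is contained in one
\(A_i\), or is disjoint from all of them, then \(\widetilde S\chi_B\) vanishes on
\(B\). Every set of finite measure has a finite partition into sets of these
two kinds, so \(\widetilde S\) has zero diagonal.
\end{proof}

\section{Proof of Lemma \ref{lem:three}}\label{sec:three}

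We perturb an extremal operator so that its numerical radius grows by
\(O(\delta^2)\), while its norm grows by at least a multiple of \(\delta^q\) with
\(q<2\). This mechanism is attributed to Colbrook in \cite{Perelmuter}.

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Passing to the adjoint preserves both the norm and the numerical radius. Since
\(J^*=-J\), this also shows that \(M_p=M_q\). We may therefore assume that
\(p>2\). Put
\[
M:=M_p>0,\qquad \eta:=\frac{p-2}{p},\qquad \kappa:=\frac{M^2}{\eta}.
\]
With the substitution \(t^p=e^{-2z}\), \(z\ge0\), used in \cite{Chiclana}, we have
\[
\frac{t-t^{p-1}}{1+t^p}=\frac{\sinh(\eta z)}{\cosh z}\le\eta\tanh z.
\]
Hence \(M\le\eta<1\) and \(0<\kappa<1\).

We realize \(\ell_p^3\) as the \(L_p\)-space of three points with masses
\(1,\frac12,\frac12\). For \(\delta>0\), define
\[
S_\delta(a,u,w):=
\Bigl(\frac{u+w}{2},\ -a+\delta(\kappa u+w),\ -a-\delta(u+\kappa w)\Bigr).
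\]
Let \(\gamma=(1-\kappa)\delta\) and \(s=\gamma^{q-1}\). The vector \((1,s,-s)\)
has norm \((1+\gamma^q)^{1/p}\), and its image is \(-(1+\gamma^q)(0,1,1)\).
Consequently,
\begin{equation}\label{eq:norm-gain}
\norm{S_\delta}\ge\bigl(1+(1-\kappa)^q\delta^q\bigr)^{1/q}.
\end{equation}

To estimate the numerical radius, set
\begin{align*}
f(a,u)&:=M\bigl(|a|^p+|u|^p\bigr)-a^\#u+au^\#,\\
F(a,u,w)&:=f(a,u)+f(a,w),\\
g(u,w)&:=\kappa\bigl(|u|^p-|w|^p\bigr)+u^\#w-uw^\#.
\end{align*}
By \eqref{eq:J}, the function \(f\) is nonnegative. For a unit vector
\(x=(a,u,w)\), expanding the pairing gives
\begin{equation}\label{eq:form}
\pm\langle x^\#,S_\delta x\rangle
=M-\frac12F(\pm a,u,w)\pm\frac\delta2\,g(u,w).
\end{equation}
We claim that there is a constant \(C\), depending only on \(p\), such that
\begin{equation}\label{eq:root}
|g(u,w)|\le C\sqrt{F(a,u,w)}
\qquad\text{on the unit sphere.}
\end{equation}

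On the unit sphere, \(F=2M\) when \(a=0\). By compactness, there is \(c>0\) such
that \(F\ge M\) whenever \(|a|\le2c\). Since \(g\) is bounded on the sphere,
\eqref{eq:root} holds in this region.

Assume now that \(|a|>2c\), and write
\[
\rho(u):=\partial_af(a,u)=pMa^\#-(p-1)|a|^{p-2}u+u^\#.
\]
Then
\begin{align*}
\rho(u)w-\rho(w)u&=u^\#w-uw^\#-pMa^\#(u-w),\\
f(a,u)-a\rho(u)&=M|u|^p+(p-2)a^\#u-(p-1)M|a|^p.
\end{align*}
Subtract from the second identity its version for \(w\), multiply by
\(M/\eta=pM/(p-2)\), and add the first identity. The terms containing
\(a^\#(u-w)\) cancel, and we are left with
\begin{equation}\label{eq:g}
g(u,w)=\frac M\eta\bigl(f(a,u)-f(a,w)-a\rho(u)+a\rho(w)\bigr)+\rho(u)w-\rho(w)u.
\end{equation}

We bound \(\rho\) by the usual argument for the derivative of a nonnegative
function. There is \(C_1>0\), depending only on \(p\), such that
\(f(a,u)\le C_1\) and \(|\partial_a^2f(a+h,u)|\le C_1\) for all \(|h|\le c\) and
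all unit vectors with \(|a|>2c\). Since \(f(a\pm h,u)\ge0\), Taylor's formula
gives
\[
|\rho(u)|\le\frac{f(a,u)}{h}+\frac{C_1h}{2}
\qquad(0<h\le c).
\]
Take \(h=c\sqrt{f(a,u)/C_1}\) if \(f(a,u)>0\), and let \(h\to0\) otherwise. This
shows that \(|\rho(u)|\le C_2\sqrt{f(a,u)}\), with \(C_2\) depending only on
\(p\). The same estimate holds for \(w\). As \(a\), \(u\), \(w\) and \(F\) are
bounded on the sphere, \eqref{eq:g} now implies \eqref{eq:root}.

Applying \eqref{eq:root} at the unit vectors \((\pm a,u,w)\) and using
\eqref{eq:form}, we obtain
\[
v(S_\delta)\le M+\frac12\sup_{\lambda\ge0}\bigl(C\delta\sqrt\lambda-\lambda\bigr)
=M+\frac{C^2\delta^2}{8}.
\]
Since \(q<2\), comparison with \eqref{eq:norm-gain} shows that
\(v(S_\delta)<M\norm{S_\delta}\) for all sufficiently small \(\delta>0\).
\end{proof}

\end{document}
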